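\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The Helly number for rationalizing square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

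\begin{abstract}
A set of square roots of polynomials in $n$ variables is \emph{rationalizable} if
one rational substitution removes all of them. Besier and Festi left open whether
this can be tested on the products of the roots, one product at a time. We show
that no fixed number of products suffices. The number $h(n)$ of products that must
be tested together satisfies $\lfloor n/2\rfloor+2\le h(n)\le 2n$ for $n\ge 2$,
and $h(2)=3$. The lower bound comes from a complete rationalizability criterion
for square roots attached to trees. This criterion also shows that deciding
rationalizability is NP-hard, even when all radicands are products of linear
polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K=\C(x_1,\dots,x_n)$ and let $f_1,\dots,f_m\in K^\times$. The roots
$\sqrt{f_1},\dots,\sqrt{f_m}$ are called \emph{rationalizable} if some
$\C$-embedding $K\to K$ sends every $f_i$ to a square. This depends only on the
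subgroup $W\subset K^\times/K^{\times2}$ generated by the $f_i$, which we call an
\emph{alphabet}. Let $h(n)$ be the least integer $h$ with the following property:
an alphabet in $n$ variables is rationalizable as soon as all of its subgroups of
rank at most $h$ are. In this paper we find the order of growth of this Helly
number, and its value in two variables.

\begin{theorem}\label{th:main}
We have $h(1)=1$ and $h(2)=3$. For every $n\ge2$,
\[
 \lfloor n/2\rfloor+2\ \le\ h(n)\ \le\ 2n .
\]
\end{theorem}

The problem comes from the computation of Feynman integrals, where one removes
square roots in order to write the answer in terms of multiple polylogarithms.
Besier, van Straten and Weinzierl \cite{BvSW} gave an algorithm that
rationalizes a class of single roots, and Festi and van Straten \cite{FvS}
showed that a root occurring in Bhabha scattering cannot be rationalized. Besier
and Festi \cite{BF} made the general definition and gave criteria in one and two
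variables. To treat several roots, they used the fact that if the set is
rationalizable then so is each product $\sqrt{\prod_{j\in J}f_j}$, and they left
the converse open. Festi and Hochenegger \cite{FH} returned to the problem and
expressed it in terms of the compositum of the quadratic fields. In our notation
the converse says that $h(n)=1$.

That the converse fails in two variables can be read off from a classical
surface. Label seven general lines in $\PP^2$ by the non-zero elements of
$\F_2^3$. The resulting cover is a Campedelli surface, which is of general type
(see \cite{Kul}), while each of its quadratic subcovers is branched along four
lines and is rational. We claim no novelty for this example. Its obstruction is
already visible on a pair of products, so it leaves open whether pairs, or any
bounded number of products, would suffice. Theorem~\ref{th:main} shows that they
do not. The upper bound in the theorem is a short deduction from an inequality of
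Koll\'ar and Zhuang \cite{KZ}. The main work is in the lower bound and in the
equality $h(2)=3$.

For the lower bound we need a variety which is not unirational, with an action of
$(\mathbb Z/2)^r$ such that the quotient by \emph{each} of the $2^r-1$
involutions is unirational. We attach to every tree on $n+1$ vertices an
arrangement of $2n+2$ hyperplanes in $\PP^n$. Each proper subtree gives a divisor
over $\PP^n$ with log discrepancy $1/2$, so there can be exponentially many such
divisors, and most of them are then exceptional. Theorem~\ref{th:criterion} says
that a multiquadratic cover branched within the arrangement has Kodaira dimension
zero if it ramifies along all divisors of log discrepancy $1/2$, and is
unirational otherwise. The answer thus depends on the ramification b-divisor of
the cover, in the sense of \cite{bMMP}, and is not determined by its branch locus
in $\PP^n$.

The paper is arranged as follows. In Section~\ref{sec:alphabets} we recall the
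basic properties of alphabets, give the obstruction coming from bicanonical
forms, and prove the upper bound. In Section~\ref{sec:trees} we establish the
criterion for trees and deduce the lower bound in Theorem~\ref{th:lower}. In
Section~\ref{sec:surfaces} we use the classification of surfaces to show that
$h(2)\le3$. Theorem~\ref{th:main} is the combination of
Corollary~\ref{cr:upper} with Theorems~\ref{th:lower} and~\ref{th:surfaces}.

The criterion has the following application to the algorithmic problem. It is
proved at the end of Section~\ref{sec:trees}.

\begin{corollary}\label{cr:NP}
It is NP-hard to decide whether $\sqrt{f_1},\dots,\sqrt{f_m}$ are
rationalizable. Here the number of variables is part of the input, and each $f_i$
is given as a product of linear polynomials with coefficients in $\{0,1,-1\}$.
\end{corollary}

We do not determine $h(n)$ exactly for any $n\ge3$.

\begin{question}
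Does $h(n)/n$ converge, and if so, to which number in $[1/2,2]$?
\end{question}

All varieties are over $\C$, and all embeddings of fields are the identity on
$\C$. A \emph{rational field} is a finitely generated purely transcendental
extension of $\C$. We use \cite{KM} for the language of discrepancies and
\cite{BHPV} for standard facts on surfaces.

\section{Alphabets and ramification b-divisors}\label{sec:alphabets}

\subsection{Recap on alphabets}

\begin{definition}
An \emph{alphabet} is a finite subgroup $W\subset K^\times/K^{\times2}$, and its
\emph{rank} is $\dim_{\F_2}W$. We write $K_W$ for the field obtained by adjoining
the square roots of its elements to $K$. This is a Galois extension with group
$G_W=\Hom(W,\{\pm1\})$. We call $W$ \emph{critical} if it is not rationalizable
but all of its proper subgroups are.
\end{definition}

Thus $h(n)$ is the supremum of the ranks of the critical alphabets in $n$
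variables. The next lemma is known; compare \cite{BF,FH}.

\begin{lemma}\label{lm:unirational}
The following conditions on an alphabet $W$ are equivalent.
\begin{enumerate}
\item $W$ is rationalizable.
\item Some embedding of $K$ in a rational field sends the elements of $W$ to
squares.
\item A projective model $Y$ of $K_W$ is unirational.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2). An embedding as in (2) extends to $K_W$, which gives
(3). A dominant map $\PP^N\dashrightarrow Y$ remains dominant on a general
$n$-plane. So (3) gives an embedding $K_W\to K$, and hence (1).
\end{proof}

Since $Y\times\PP^1$ is unirational if and only if $Y$ is, a critical alphabet
stays critical when we add a variable. Hence $h(n+1)\ge h(n)$.

\subsection{Bicanonical forms}

Let $E$ be a prime divisor on some normal model of $K$, with valuation $\nu_E$.
The ramification index $r_E$ of $K_W/K$ along $E$ is $2$ if $\nu_E(f)$ is odd for
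some $f\in W$, and is $1$ otherwise. The \emph{ramification b-divisor} of the
extension \cite{bMMP} is the formal sum
\[
 \bfD_W=\sum_E\Bigl(1-\frac1{r_E}\Bigr)E
\]
over all such $E$. For a non-zero $\omega\in(\Omega^n_{K/\C})^{\otimes2}$ we put
\[
 A_\omega(E)=1+\tfrac12\ord_E(\omega).
\]

\begin{lemma}\label{lm:bicanonical}
Suppose that $r_EA_\omega(E)\ge1$ for every $E$. Then $\omega$ is regular on
every smooth projective model $Y$ of $K_W$. In particular $W$ is not
rationalizable.
\end{lemma}

\begin{proof}
The valuation of a prime divisor $\widetilde E\subset Y$ restricts on $K$ to
$r_E\nu_E$ for some $E$. In characteristic zero, an $n$-form with a simple pole
along $E$ pulls back to an $n$-form with a simple pole along $\widetilde E$.
Therefore
\[
 \ord_{\widetilde E}(\omega)+2=r_E\bigl(\ord_E(\omega)+2\bigr)=2r_EA_\omega(E)\ge2 .
\]
So $\omega$ is regular on $Y$, and $Y$ is not unirational.
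\end{proof}

\begin{remark}
Suppose that the divisor of $\omega$ on a projective model $X$ is $-2$ times the
trace of $\bfD_W$. Then $r_EA_\omega(E)-1$ is the b-discrepancy of \cite{bMMP},
and the hypothesis says that $(X,\bfD_W)$ is b-canonical. The computation above
is the comparison made there between b-discrepancies and discrepancies on a
Galois cover.
\end{remark}

\subsection{A bound on the rank}

\begin{lemma}\label{lm:noforms}
Suppose that every subgroup of $W$ of rank one is rationalizable, and let $Y$ be
a smooth projective model of $K_W$. Then $H^0(Y,\Omega^i_Y)=0$ for all $i>0$, and
so $\chi(\cO_Y)=1$.
\end{lemma}

\begin{proof}
The space $H^0(Y,\Omega_Y^i)$ is spanned by eigenvectors of $G_W$. An eigenvector
is fixed by a subgroup of index at most two, so it is the pullback of a rational
form $\eta$ on a smooth projective model $Z$ of $K(\sqrt f)$, for some $f\in W$.
The trace of a regular form is regular, so $\eta$ is regular. Since $Z$ is
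unirational, $\eta=0$. The last claim follows by Hodge symmetry.
\end{proof}

The following is a special case of an inequality of Koll\'ar and Zhuang
\cite{KZ}; the divisibility of Chern numbers in its proof is closely related to
the fixed point theorems of Haution \cite{Hau}. We include the argument.

\begin{proposition}\label{pr:rank}
Let $G=(\mathbb Z/2)^r$ act faithfully on a smooth projective variety $Y$ of
dimension $n$ with $\chi(\cO_Y)$ odd. Then $r\le2n$.
\end{proposition}

\begin{proof}
We may assume that $r\ge n$. The stabilizer of a point acts faithfully on the
tangent space, so it has rank at most $n$. Hence the size of every orbit is
divisible by $2^{r-n}$, both on $Y$ and on the bundle $P\to Y$ of complete flags
in $T_Y$.

Let $L$ be a $G$-linearized line bundle on $P$, and let $C\subset P$ be a
subvariety with stabilizer $H$. The group $H$ has an eigenvector in the space of
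rational sections of $L|_C$, and the divisor of this section is $H$-invariant. It
follows that the intersection of $c_1(L)$ with a $G$-invariant cycle is
represented by a $G$-invariant cycle. By the splitting principle, each Chern
number of $Y$ is an integral combination of intersection numbers of the
tautological line bundles on $P$. So it is the degree of an invariant zero-cycle,
and is divisible by $2^{r-n}$.

The denominator of the $n$-th Todd polynomial is
$\prod_p p^{\lfloor n/(p-1)\rfloor}$ \cite[\S1.7]{Hir}, which is $2^n$ times an
odd number. By Riemann--Roch, $2^{r-n}$ divides $2^n\chi(\cO_Y)$.
\end{proof}

\begin{corollary}\label{cr:upper}
If every subgroup of $W$ of rank one is rationalizable, then $W$ has rank at most
$2n$. Consequently $h(n)\le2n$. Moreover $h(1)=1$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lm:noforms} and Proposition~\ref{pr:rank} to a $G_W$-equivariant
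smooth projective model $Y$ of $K_W$. If $n=1$, then Lemma~\ref{lm:noforms} says
that $Y$ has genus zero, so $h(1)\le1$. Equality holds because $\sqrt{x^3-x}$ is
not rationalizable.
\end{proof}

\section{Alphabets attached to trees}\label{sec:trees}

Let $n\ge2$, and let $T$ be a tree whose vertex set $V$ has $n+1$ elements. We
regard $K$ as the function field of the projective space $\PP^n$ with coordinates
$(x_v)_{v\in V}$. Let $\cA$ be the set consisting of the vertices of $T$, the
edges of $T$, and one further symbol $\infty$. It has $2n+2$ elements, and we
attach a linear form to each of them:
\[
 \ell_v=x_v,\qquad \ell_{uv}=x_u-x_v,\qquad \ell_\infty=\sum_{v\in V}x_v .
\]
The sign of $\ell_{uv}$ will not matter. Fix a vertex $v_0$. For a subset
$w\subset\cA$ of even size, put
\[
 f_w=\prod_{a\in w}\frac{\ell_a}{x_{v_0}}\in K^\times .
\]
The map $w\mapsto f_w$ embeds the group of even subsets of $\cA$, under symmetric
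difference, in $K^\times/K^{\times2}$. We call a subgroup of this group a
\emph{$T$-alphabet}.

\subsection{Tight sets}

\begin{definition}
A subset $F\subset\cA$ is \emph{tight} if it is one of the following:
\begin{enumerate}
\item the set $\{\infty\}$;
\item the set $\{e\}$, for an edge $e$;
\item the set of all vertices and edges of a non-empty subtree $U\ne T$.
\end{enumerate}
\end{definition}

Note that every subset with one element is tight. For $F\subset\cA$ let $\rk F$
be the dimension of the span of $\{\ell_a\}_{a\in F}$, and put
$\delta(F)=2\rk F-|F|$.

\begin{lemma}\label{lm:tight}
Let $F\subset\cA$ be non-empty, with $\rk F\le n$. Then $\delta(F)\ge1$, with
equality if and only if $F$ is tight.
\end{lemma}

\begin{proof}
Form the cone over $T$ by joining a new vertex $*$ to every $v\in V$, and
identify $v\in\cA$ with the edge $*v$. Then $F'=F\setminus\{\infty\}$ is the edge
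set of a graph $\Gamma$ on $V\cup\{*\}$. A connected component of $\Gamma$ with
$m+1$ vertices contributes $m$ to $\rk F'$, so $\delta(F')$ is a sum over the
components.

A component which avoids $*$ is a tree, and it contributes its number of edges to
$\delta(F')$. Suppose that the component of $*$ has vertex set $V'\cup\{*\}$ with
$V'\neq\emptyset$. It has at most $|V'|$ edges through $*$ and at most $|V'|-1$
other edges. So it contributes at least $1$, with equality exactly when its edges
correspond to all the vertices and edges of a subtree of $T$. As $\rk F\le n$, we
have $V'\ne V$. This proves the lemma when $\infty\notin F$.

Now let $\infty\in F$. Since $\rk F'\le n$, the graph $\Gamma$ has a component
$C$ which avoids $*$. At the point whose coordinates are $1$ on $C$ and $0$
elsewhere, the forms in $F'$ vanish and $\ell_\infty$ does not. Hence
$\rk F=\rk F'+1$ and $\delta(F)=\delta(F')+1$. This is at least $1$, with
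equality only for $F'=\emptyset$.
\end{proof}

Number the coordinates $x_0,\dots,x_n$, and put
$\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots\wedge dx_n$.
Since $|\cA|=2n+2$, the expression
\[
 \omega=\Omega^{\otimes2}\Big/\prod_{a\in\cA}\ell_a
\]
defines a rational bicanonical form on $\PP^n$. The next proof is a form of the
usual computation of log discrepancies for a hyperplane arrangement; compare
\cite{Mus}.

\begin{proposition}\label{pr:discrepancy}
Let $E$ be a prime divisor on a normal model of $K$. Then either
$A_\omega(E)\ge1$, or $A_\omega(E)=1/2$ and there is a tight set $F$ such that
\[
 \nu_E(f_w)\equiv|w\cap F|\pmod 2
\]
for every even subset $w\subset\cA$.
\end{proposition}

\begin{proof}
Choose $b\in\cA$ so that $m_a=\nu_E(\ell_a/\ell_b)\ge0$ for all $a\in\cA$. For
each integer $t\ge1$ let $F_t=\{a\mid m_a\ge t\}$. The span of the forms in $F_t$
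does not contain $\ell_b$, so $\rk F_t\le n$. If $F_1$ is empty, then the generic
point of the centre of $E$ lies in the complement of the arrangement, where
$\omega$ is regular. In that case $A_\omega(E)\ge1$.

Suppose that $F_1$ is not empty. Choose $\cB\subset\cA$ indexing a basis of the
space of linear forms, with $|\cB\cap F_t|=\rk F_t$ for all $t$. The form
$\theta=\Omega/\prod_{a\in\cB}\ell_a$ is a constant multiple of a wedge product
of logarithmic differentials, so $\ord_E\theta\ge-1$. We have
$\omega=\theta^{\otimes2}\prod_{a\in\cB}\ell_a^2/\prod_{a\in\cA}\ell_a$, and
therefore
\begin{equation}\label{eq:discrepancy}
 2A_\omega(E)\ \ge\ 2\sum_{a\in\cB}m_a-\sum_{a\in\cA}m_a\ =\ \sum_{t\ge1}\delta(F_t).
\end{equation}
By Lemma~\ref{lm:tight} the right hand side is at least $1$. The left hand side
is an integer. So if $A_\omega(E)<1$, then $A_\omega(E)=1/2$, the set $F_2$ is
empty, and $F_1$ is tight. Finally, when $|w|$ is even we have
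$\nu_E(f_w)\equiv\sum_{a\in w}m_a=|w\cap F_1|$ modulo $2$.
\end{proof}

\subsection{Parametrizations}

The following lemma is an explicit form of the classical proof that a quartic del
Pezzo surface with a rational point is unirational \cite{Man}. We need it for
some singular surfaces as well.

\begin{lemma}\label{lm:quartic}
Let $k$ be a field of characteristic zero, and let $A,B\in k[\lambda]$ have
degree at most $2$. Assume that either
\begin{enumerate}
\item $A$ and $B$ are linearly independent over $k$, or
\item $A=\alpha\lambda$ and $B=\beta\lambda$, with $\alpha\in k^\times$ and
$\beta\in k$.
\end{enumerate}
Then there is a $k$-embedding of $k(\lambda,p)$ in a purely transcendental
extension of $k$ of transcendence degree two, under which $p^2-A$ and $p^2+B$
become squares.
\end{lemma}

\begin{proof}
We first solve the equation
\begin{equation}\label{eq:conic}
 \mu(1+\mu)z^2=B(\lambda)-\mu A(\lambda)
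\end{equation}
with $z\ne0$, in a purely transcendental extension $k'/k$ of transcendence degree
two. In case (2) we take $k'=k(\mu,z)$ and solve for $\lambda$. In case (1) we
take a new variable $\tau$ and put $\mu=B(\tau)/A(\tau)$, which is not constant.
Then $\lambda=\tau$ is a root of the right hand side, and it is simple because
$(B/A)'\neq0$. So \eqref{eq:conic} is a geometrically integral conic over
$k(\tau)$ with the smooth rational point $(\lambda,z)=(\tau,0)$. We let $k'$ be
its function field.

In both cases put $p=(z+A/z)/2\in k'$. By \eqref{eq:conic},
\[
 p^2-A=(p-z)^2,\qquad p^2+B=(p+\mu z)^2 .
\]
These identities show that $z$ and $\mu$ are algebraic over the subfield
generated by $\lambda$ and $p$ over $k$. In case (1), $\tau$ is algebraic over
$k(\mu)$. Hence $\lambda$ and $p$ are algebraically independent over $k$.
\end{proof}

\begin{proposition}\label{pr:parametrization}
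Let $F$ be tight. Then there is an embedding of $\C(x_v\mid v\in V)$ in a
rational field, under which the $\ell_a$ with $a\notin F$ become squares and the
$\ell_a$ with $a\in F$ all lie in one square class.
\end{proposition}

\begin{proof}
We construct the image $X_v$ of $x_v$ by moving outwards along the tree. If $X_u$
has been defined and $v$ is a new neighbour of $u$, we take a new variable $t_v$
and use one of two rules:
\begin{align}
 X_v&=\tfrac14(t_v+t_v^{-1})^2X_u,
 & X_v-X_u&=\tfrac14(t_v-t_v^{-1})^2X_u; \label{eq:keep}\\
 X_v&=\tfrac14(t_v+X_u/t_v)^2,
 & X_v-X_u&=\tfrac14(t_v-X_u/t_v)^2. \label{eq:exit}
\end{align}
Under \eqref{eq:keep}, the forms $\ell_v$ and $\ell_{uv}$ go to the square class
of $X_u$. Under \eqref{eq:exit} they go to squares. In either case $t_v$ is
algebraic over $\C(X_u,X_v)$. Each construction below uses $n+1$ variables, all
algebraic over the field generated by the $X_v$, so the $X_v$ are algebraically
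independent.

If $F=\{\infty\}$, we put $X_o=t_o^2$ at some vertex $o$ and use \eqref{eq:keep}
everywhere else. This has the required properties.

In the other cases, let $j$ be a vertex at maximal distance from the edge or the
subtree defining $F$. As $|V|\ge3$ and the subtree is proper, $j$ is a leaf of
$T$ lying outside that edge or subtree. Let $i$ be its neighbour. We will define
the $X_v$ with $v\ne j$ as polynomials of degree at most $2$ in a variable
$\lambda$, over the field $k$ generated by the variables $t_v$. We then put
\[
 X_j=p^2,\qquad A=X_i,\qquad B=\sum_{v\ne j}X_v .
\]
All forms other than $\ell_{ij}$ and $\ell_\infty$ will already be as required,
and these two go to $\pm(p^2-A)$ and $p^2+B$. So it will be enough to check the
hypothesis of Lemma~\ref{lm:quartic}. Below we use that a non-empty sum of
the $X_v$ is non-zero, since it is positive at positive real values of the
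variables.

Suppose that $F=\{e\}$, where $e$ has ends $o$ and $o'$. Put $X_o=t_o^2$ and
$X_{o'}=\lambda^2$, and use \eqref{eq:keep} for the other vertices $v\neq j$.
Then $A$ is a non-zero multiple of $1$ or of $\lambda^2$, while
$B=\beta_0+\beta_2\lambda^2$ with $\beta_0\beta_2\ne0$. So $A$ and $B$ are
linearly independent.

Suppose finally that $F$ comes from a subtree $U$. Put $X_o=\lambda$ at a vertex
$o$ of $U$. For $v\neq o,j$, use \eqref{eq:exit} if the edge leading to $v$
leaves $U$, and use \eqref{eq:keep} otherwise. Then the forms in $F$ go to
$\lambda k^{\times2}$. For $v\ne j$ outside $U$, the element $X_v$ is the square
of a polynomial of degree one in $\lambda$. If $i\in U$, then $A=\alpha\lambda$
with $\alpha\ne0$, so one of the two cases of Lemma~\ref{lm:quartic} holds.

If $i\notin U$, let $uv$ be the edge by which the path from $U$ to $i$ leaves
$U$, and write $X_u=\xi^2\lambda$. Then $A$ is a non-zero $k$-multiple of $X_v$,
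so it vanishes at $\lambda_0=-t_v^2/\xi^2$. Also $B=\gamma X_v+B_1$ with
$\gamma\in k$, where $B_1$ is the sum of the terms on the same side of the edge
$uv$ as $U$. Neither the non-zero polynomial $B_1$ nor $\xi$ involves $t_v$.
Hence $B(\lambda_0)=B_1(\lambda_0)\ne0$, and $A$ and $B$ are linearly
independent.
\end{proof}

\subsection{The criterion and its consequences}

\begin{theorem}\label{th:criterion}
Let $W$ be a $T$-alphabet.
\begin{enumerate}
\item If there is a tight set $F$ such that $|w\cap F|$ is even for all $w\in W$,
then $W$ is rationalizable.
\item Otherwise $K_W$ has Kodaira dimension zero, and $W$ is not rationalizable.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), the embedding of Proposition~\ref{pr:parametrization} sends each
$f_w$ with $w\in W$ to a square, since $|w|$ and $|w\cap F|$ are even. So
Lemma~\ref{lm:unirational} applies.

In case (2), Proposition~\ref{pr:discrepancy} shows that every $E$ with
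$A_\omega(E)<1$ has $A_\omega(E)=1/2$ and $r_E=2$. By
Lemma~\ref{lm:bicanonical}, $\omega$ is regular on a smooth projective model of
$K_W$, and $W$ is not rationalizable. Since one-element sets are tight, the cover
ramifies along all $2n+2$ hyperplanes. So $\omega$ has neither zeros nor poles on
the normalization of $\PP^n$ in $K_W$, and every regular $2m$-canonical form is a
constant multiple of $\omega^{\otimes m}$.
\end{proof}

It is convenient to describe $T$-alphabets dually. Let $G$ be a finite
dimensional $\F_2$-vector space. A \emph{labelling} is a map $\phi\colon\cA\to G$
whose values sum to zero. Thus we may label the vertices and edges freely, and
$\phi(\infty)$ is the sum of all their labels. Put $\phi(F)=\sum_{a\in F}\phi(a)$
for $F\subset \cA$. The \emph{weight} of a subtree is the sum of the labels of its
vertices and edges. The even sets
\[
 w_\chi=\{a\in\cA\mid\chi(\phi(a))=1\},\qquad\chi\in\Hom(G,\F_2),
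\]
form a $T$-alphabet $W_\phi$, and
\begin{equation}\label{eq:parity}
 |w_\chi\cap F|\equiv\chi(\phi(F))\pmod2 .
\end{equation}
Let $\Sigma(\phi)\subset G$ be the set of values of $\phi$ on tight sets. It
consists of the labels of the edges and the weights of the non-empty subtrees.
Here $T$ itself is included, because its weight is $\phi(\infty)$.

\begin{corollary}\label{cr:labels}
The alphabet $W_\phi$ is rationalizable if and only if $0\in\Sigma(\phi)$. If
$\Sigma(\phi)=G\setminus\{0\}$, then $W_\phi$ is critical of rank $\dim G$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{th:criterion} and \eqref{eq:parity}.
If $\Sigma(\phi)=G\setminus\{0\}$, then the labels span $G$, so
$\chi\mapsto w_\chi$ is injective. A proper subgroup of $W_\phi$ lies in
$\{w_\chi\mid\chi(g)=0\}$ for some $g\ne0$. Since $g=\phi(F)$ for a tight set
$F$, this subgroup is rationalizable by Theorem~\ref{th:criterion}.
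\end{proof}

\begin{theorem}\label{th:lower}
For every $m\ge0$ there is a critical alphabet of rank $m+3$ in $2m+2$ variables.
Hence $h(n)\ge\lfloor n/2\rfloor+2$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Let $T$ have a central vertex $o$, two leaves $c$ and $d$ joined to $o$, and $m$
further legs of length two, with edges $ou_j$ and $u_jv_j$ for $1\le j\le m$. It
has $2m+3$ vertices. Let $G$ have basis
$\epsilon,\alpha,\beta,\sigma_1,\dots,\sigma_m$. We put $\phi(o)=\epsilon$, and
label each other vertex, and the edge leading to it from the centre, as follows.
\[
\begin{array}{l|cccc}
 \text{vertex} & c & d & u_j & v_j\\ \hline
 \text{label of the vertex} & \beta & \alpha & \alpha & \alpha\\
 \text{label of the edge} & \alpha+\beta & \alpha+\beta & \alpha+\sigma_j & \alpha+\epsilon\\
 \text{sum of the two} & \alpha & \beta & \sigma_j & \epsilon
\end{array}
\]
The weights of the subtrees containing $o$ are the elements
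\[
 (1+|J'|)\,\epsilon+\gamma+\sum_{j\in J}\sigma_j,
 \qquad \gamma\in\langle\alpha,\beta\rangle,\quad J'\subset J\subset\{1,\dots,m\}.
\]
If $J$ is empty, then the coefficient of $\epsilon$ is $1$. Otherwise it takes
both values as $J'$ varies. So these weights are exactly the elements of
$G\setminus\langle\alpha,\beta\rangle$.

The other subtrees are single vertices, of weight $\alpha$ or $\beta$, and the
subtrees on $\{u_j,v_j\}$, of weight $\alpha+\epsilon$. No edge has label $0$.
Finally $\alpha$, $\beta$ and $\alpha+\beta$ are the labels of $d$, $c$ and $oc$.
Thus $\Sigma(\phi)=G\setminus\{0\}$, and Corollary~\ref{cr:labels} applies. The
bound for odd $n$ follows since $h$ is non-decreasing.
\end{proof}

\begin{example}
Take $m=0$, and set $x_o=1$, $x_c=x$ and $x_d=y$. Then $W_\phi$ is generated by
the radicands of
\[
 \sqrt{xy},\qquad\sqrt{1+x+y},\qquad\sqrt{x(1-x)(1-y)} .
\]
Any two of the seven products of these roots can be rationalized together, but
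the three roots cannot. By Lemma~\ref{lm:noforms} and
Theorem~\ref{th:criterion}, they generate the function field of an Enriques
surface.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cr:NP}]
We use three-dimensional matching, which is NP-complete \cite{Kar}. An instance
is a set of triples in $\{1,\dots,m\}^3$, and one asks whether $m$ of them take
every value in each of the three coordinates. We may assume that there are at
least two triples, and at least $m$. Identify each triple with its incidence
vector in $\F_2^{3m}$, and let $\mathbf 1$ be the vector with all entries $1$.
List the triples with first coordinate $j$ as $\pi_{j,1},\dots,\pi_{j,n_j}$, and
put $\pi_{j,0}=0$. A matching exists if and only if
\begin{equation}\label{eq:matching}
 \mathbf1+\pi_{1,i_1}+\dots+\pi_{m,i_m}=0
\end{equation}
for some indices $0\le i_j\le n_j$. Indeed, if at most $m$ triples cover all $3m$
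positions, then there are $m$ of them and they are disjoint.

Let $T$ have a central vertex $o$ and legs of lengths $n_1,\dots,n_m$, and let
$G=\F_2^{3m}\oplus\F_2\epsilon$. Label $o$ by $\mathbf1$ and every other vertex by
$\epsilon$. Label the $i$-th edge of the $j$-th leg by
$\epsilon+\pi_{j,i-1}+\pi_{j,i}$. The label of an edge, and the weight of a
subtree avoiding $o$, have $\epsilon$-coordinate $1$. The weights of the subtrees
containing $o$ are the left hand sides of \eqref{eq:matching}. By
Corollary~\ref{cr:labels}, $W_\phi$ is rationalizable if and only if a matching
exists. On setting $x_o=1$, the $3m+1$ coordinate functions on $G$ give
generators of $W_\phi$ of the stated form, and these can be written down in
polynomial time.
\end{proof}

\section{Alphabets in two variables}\label{sec:surfaces}

So far we know that $3\le h(2)\le4$. In this section we rule out critical
alphabets of rank four. Besides the classification of surfaces, we use one
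consequence of Nikulin's classification \cite{Nik}: a non-symplectic involution
of a K3 surface fixes at most ten irreducible curves pointwise.

\begin{proposition}\label{pr:surfaces}
Let $Y$ be a smooth projective surface with $K_Y$ nef and $p_g(Y)=q(Y)=0$, and
let $G=(\mathbb Z/2)^4$ act faithfully on $Y$. Then $Y/\langle g\rangle$ is
irrational for some $g\ne1$.
\end{proposition}

\begin{proof}
Assume that all fifteen quotients are rational. For $g\ne1$ let $R_g$ be the sum
of the curves fixed pointwise by $g$. The surface $Y/\langle g\rangle$ has only
$A_1$ singularities, and its canonical divisor pulls back to $K_Y-R_g$. Hence
\begin{equation}\label{eq:notpsef}
 K_Y-R_g\ \text{ is not pseudo-effective.}
\end{equation}
In particular $R_g\ne0$. The inertia group of a curve is cyclic, so different
$R_g$ have no common component.

Let $\pi\colon Y\to S=Y/G$ be the quotient, and let $D$ be its reduced branch
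curve. The surface $S$ is rational, and $D$ has at least $15$ irreducible
components. The stabilizer of a point of $Y$ acts on the tangent space by
diagonal matrices with entries $\pm1$. So $S$ has only $A_1$ singularities, these
do not lie on $D$, and $D$ has only nodes. The divisor $M=2K_S+D$ is therefore
Cartier, and $\pi^*M=2K_Y$. Thus $M$ is nef and $K_Y^2=4M^2$. By Noether's
formula the Picard number of $Y$ is
\[
 \rho(Y)=10-K_Y^2=10-4M^2 .
\]
Let $S'\to S$ be the minimal resolution, which is crepant. We keep the names $M$
and $D$ for their pullbacks to $S'$, and treat the three possible Kodaira
dimensions of $Y$ in turn.

Suppose that $\kappa(Y)=2$, so that $M$ is big. Kawamata--Viehweg vanishing and
Riemann--Roch on $S'$ give $1+\frac12M\cdot(M+K_{S'})\ge0$. Hence
\[
 M\cdot D=M^2-2M\cdot K_{S'}\le3M^2+4,
\]
and at most $3M^2+4$ components of $D$ have positive degree against $M$. Above
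each of the other components there is a curve on $Y$ of degree zero against
$K_Y$. By the Hodge index theorem there are at most $\rho(Y)-1=9-4M^2$ such
curves. So $D$ has at most $13-M^2$ components, a contradiction.

Suppose that $\kappa(Y)=0$. Then $M$ is numerically trivial, so $D\sim-2K_{S'}$
on the rational surface $S'$. The double cover of $S'$ branched along $D$ has
only nodes, has trivial canonical class, and has $h^1(\cO)=0$. Its minimal
resolution is a K3 surface on which the covering involution fixes at least $15$
curves pointwise. This contradicts Nikulin's bound.

Suppose that $\kappa(Y)=1$. Then $\rho(Y)=10$. There is a $G$-equivariant
elliptic fibration $Y\to\PP^1$, and $K_Y\equiv m\Phi$, where $\Phi$ is a fibre
and $m$ is a positive rational number. Let $N$ be the kernel of the action on
$\PP^1$, and put $\overline G=G/N$. We have $|N|\le8$, since $N$ acts faithfully
on a curve of genus one, and we have $|\overline G|\le4$. So
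$(|\overline G|,|N|)$ is $(4,4)$ or $(2,8)$.

For $g\notin N$, the curve $R_g$ lies in the fibres over the two fixed points of
$g$ on $\PP^1$. We claim that it has a component in both. If $|\overline G|=4$,
this holds because $G$ preserves $R_g$ and interchanges the two points. If
$|\overline G|=2$, then $N$ does not act on the general fibre by translations
alone. So the general fibre $\Phi_S$ of $S\to\PP^1/\overline G$ is rational, and
this fibration has a section by Tsen's theorem. Since $\pi^*\Phi_S\equiv2\Phi$,
we have $M\equiv m\Phi_S$. Intersecting with the section shows that $m$ is an
integer, so $m\ge1$. If $R_g$ lay in one fibre $\Phi$, then
$K_Y-R_g\equiv(m-1)\Phi+(\Phi-R_g)$ would contradict \eqref{eq:notpsef}. This
proves the claim.

Distinct involutions in $\overline G$ have distinct fixed points, and each of
them has $|N|$ lifts to $G$. So there are $2(|\overline G|-1)$ fibres with at
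least $|N|$ components each. Zariski's lemma now gives
\[
 \rho(Y)\ge2+2(|\overline G|-1)(|N|-1)\ge16,
\]
which is again a contradiction.
\end{proof}

\begin{theorem}\label{th:surfaces}
An alphabet in two variables is rationalizable if and only if all of its
subgroups of rank at most three are. The number three cannot be lowered.
\end{theorem}

\begin{proof}
By Corollary~\ref{cr:upper} and Theorem~\ref{th:lower}, we only have to exclude a
critical alphabet $W$ of rank four. By Lemma~\ref{lm:noforms}, a smooth
projective model of $K_W$ has $p_g=q=0$. It is not rational, so it is not ruled.
Hence $K_W$ has a unique minimal model $Y$, the divisor $K_Y$ is nef, and $G_W$
acts on $Y$ by automorphisms. For $g\ne1$, the function field of
$Y/\langle g\rangle$ is $K_{W'}$ for a subgroup $W'$ of rank three. So this
quotient is unirational, and it is rational by Castelnuovo's theorem. This
contradicts Proposition~\ref{pr:surfaces}.
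\end{proof}

\end{document}
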